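# A short self-contained proof of localization for random word models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik, Sims and Stolz proved that a Schrödinger operator on $\mathbb Z$ whose potential is a random concatenation of words is exponentially localized, and is dynamically localized away from finitely many energies. We give a short proof from first principles. It uses no Lyapunov exponents, large deviation theorems, Green's functions, Wegner estimate or inverse spectral theory. It yields exponential decay of the expected eigenfunction correlator, with an explicit exceptional set.

## 1. The theorem

Fix $m\in\mathbb N$ and $K>0$. Let $\nu$ be a Borel probability measure on the space of words $\mathcal W=\bigsqcup_{\ell=1}^m[-K,K]^\ell$, and write $|w|$ for the length of $w$. The only assumption is that two words do not commute under concatenation:

**(NC)** There are $w_0,w_1\in\operatorname{supp}\nu$ with $w_0w_1\ne w_1w_0$.

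Let $\omega=(\omega_j)_{j\in\mathbb Z}$ be independent words with law $\nu$, and let $\mathbb E_0$ denote expectation over $\omega$. For $1\le\kappa\le|\omega_0|$, let $V=V_{\omega,\kappa}$ be the concatenation $\cdots\omega_{-1}\omega_0\omega_1\cdots$, with the $\kappa$-th letter of $\omega_0$ at the origin. As in [DSS], the law of $(\omega,\kappa)$ is given by
$$
\mathbb E F=\frac1{\mathbb E_0|\omega_0|}\;\mathbb E_0\sum_{\kappa=1}^{|\omega_0|}F(\omega,\kappa). \tag{1}
$$
The operator is
$$
(Hu)(x)=u(x+1)+u(x-1)+V(x)u(x)\qquad\text{on }\ell^2(\mathbb Z).
$$
Its spectral measures are $\mu_{xy}(S)=\langle\delta_x,\mathbf 1_S(H)\delta_y\rangle$. Its eigenfunction correlator is
$$
Q_I(x,y)=|\mu_{xy}|(I)=\sup_{|f|\le \mathbf 1_I}|\langle\delta_x,f(H)\delta_y\rangle|\le1 .
$$

The transfer matrix of a word $\alpha=(\alpha_1,\dots,\alpha_\ell)$ at energy $E\in\mathbb R$ is
$$
A_E(\alpha)=\begin{pmatrix}E-\alpha_\ell&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}E-\alpha_1&-1\\1&0\end{pmatrix}\in SL_2(\mathbb R).
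$$
Put $g=A_E(w_0)$ and $h=A_E(w_1)$, and define
$$
M=\{E\in\mathbb R:\ \det(gh-hg)=0,\ \text{ or at least two of }\operatorname{tr}g,\ \operatorname{tr}h,\ \operatorname{tr}gh\text{ vanish}\}.
$$

**Theorem.** *Assume (NC). Then $M$ has at most $3(|w_0|+|w_1|)-4$ points, and the following hold.*

**(a)** *For every compact interval $I\subset\mathbb R\setminus M$ there are $C,c>0$ such that*
$$\mathbb E\,Q_I(x,y)\le Ce^{-c|x-y|}\qquad(x,y\in\mathbb Z).$$

**(b)** *For every such $I$, every finitely supported $\phi$ and every $p>0$,*
$$\mathbb E\sup_{t}\big\||X|^pe^{-itH}\mathbf 1_I(H)\phi\big\|<\infty,$$
*where $X$ is the position operator.*

**(c)** *Almost surely, $H$ has pure point spectrum and all its eigenfunctions decay exponentially at $\pm\infty$.*

Parts (b) and (c) are the two main theorems of [DSS], under the same hypotheses.

For the Anderson model, $w_0$ and $w_1$ are distinct letters $a$ and $b$. Then $\det(gh-hg)=-(a-b)^2$, and the traces are $E-a$, $E-b$ and $(E-a)(E-b)-2$. So $M$ is empty, and the theorem gives localization at all energies for every bounded nonconstant single-site distribution.

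## 2. Previous work and what is new

**Previous proofs.** Carmona, Klein and Martinelli [CKM] proved localization for the Anderson model with singular distributions; see also [SVW]. De Bièvre and Germinet [dBG] treated dimers.

The proof for general words in [DSS] uses Floquet, scattering and inverse spectral theory to verify the hypotheses of Furstenberg's theorem. It then passes through Hölder continuity of the Lyapunov exponent, the Thouless formula, a Wegner estimate and multiscale analysis. Some exceptional set is necessary in (b) [JSS].

Proofs for the Anderson model without multiscale analysis were found in [B1, JZ, GK], and exponential decay in expectation was proved in [GZ]. The simplest earlier arguments I know are the following.

- Rangamani [R] treats word models. He proves (c), and (a) with the supremum restricted to the functions $e^{-itE}\mathbf 1_I(E)$. He imports the finiteness of the exceptional set from [DSS], Furstenberg's theorem, and Tsay's uniform large deviation theorem for matrix entries. He then estimates Green's functions on intervals of random length.
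- Macera and Sodin [MS] give a short proof for independent sites, including strips. It uses a quoted uniform large deviation theorem, a Wegner-type estimate and an iterated resolvent expansion.
- Bucaj et al. [B2] replace scattering theory, for continuum word models, by a commutator criterion and the Borg–Marchenko theorem.

**What is new.** The contribution is the proof, which quotes none of these results. It needs only the spectral theorem, basic measure theory and linear algebra.

1. The only fact about random matrix products that we use is the crude bound $\mathbb E_0\|T\|^{-1}\le Ce^{-\gamma n}$ for a product $T$ of $n$ word matrices. We prove it directly (Lemma 3).
2. If a solution rises from some level and later returns to it, the transfer matrix across this hump has norm at most linear in its length (Lemma 4). So at a fixed energy it is exponentially unlikely that any solution concentrates at a given place (Lemma 5). This replaces the large deviation theorem, the Wegner estimate and the Green's function bounds.
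3. Concentration is measured by a rational function of $E$ with values in $[0,1]$. The product rule then handles all energies at once (Lemma 6), and Cauchy–Schwarz bounds the correlator without any iteration.
4. Finiteness of $M$ follows from computing one leading coefficient (Lemma 1). This replaces inverse spectral theory and gives the explicit bound on $\#M$.

Like the theorems of [DSS], ours makes no claim about the optimal decay rate.

**Credit for ideas.** The use of $\det(gh-hg)$ and traces is from [B2]. Lemmas 2 and 3 adapt Furstenberg's original argument [F], and an $L^2$ gap of this kind was used for the Anderson–Bernoulli model in [SVW]. Lemma 4 is a form of reduction of order. The function $\lambda_j$ below is a two-sided Christoffel function, and similar Gram matrices occur in subordinacy theory. Lemma 6 is an integrated form of the observation in [MS] that independent resonant sets, each made of $O(n)$ intervals, rarely meet. Finite-volume approximation of correlators goes back to [KS, A].

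**Notation.** Fix a compact interval $I\subset\mathbb R\setminus M$. Constants $C,c>0$ depend only on the model and on $I$, and may change from line to line. Fix $B\ge2$ such that
$$\|A_E(w)^{\pm1}\|\le B\qquad(E\in I,\ w\in\mathcal W).$$
For $a\le b$ put
$$T_{a,b}=T_{a,b}(E)=A_E(\omega_{b-1})\cdots A_E(\omega_a),\qquad T_{b,a}=T_{a,b}^{-1},$$
with $T_{a,a}$ the identity. An *orbit* at energy $E$ is a sequence $U_k\in\mathbb R^2$ with $U_{k+1}=A_E(\omega_k)U_k$. Thus $U_b=T_{a,b}U_a$.

## 3. The exceptional set

**Lemma 1.** *$M$ has at most $3(|w_0|+|w_1|)-4$ points.*

*Proof.* Remove the longest common prefix and the longest common suffix from the distinct words $w_0w_1$ and $w_1w_0$. This leaves words $\alpha,\beta$ of the same length $\ell\le|w_0|+|w_1|$. Put $d_i=\alpha_i-\beta_i$, so that $d_1d_\ell\neq0$. The two concatenations have the same sum of letters, so $\sum_i d_i=0$. In particular $\ell\ge2$.

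The removed factors have determinant one, so
$$\det(gh-hg)=\det\big(A_E(\alpha)-A_E(\beta)\big).$$
By induction on $\ell$,
$$
A_E(\alpha)=\begin{pmatrix}p_{1,\ell}&-p_{2,\ell}\\ p_{1,\ell-1}&-p_{2,\ell-1}\end{pmatrix},\qquad
p_{i,j}=E^{j-i+1}-(\alpha_i+\dots+\alpha_j)E^{j-i}+\cdots .
$$
Here $p_{i,j}$ is the characteristic polynomial of the tridiagonal matrix with diagonal $\alpha_i,\dots,\alpha_j$ and off-diagonal entries $1$, and $p_{2,1}=1$. Subtract the same formula for $\beta$ and use $\sum_i d_i=0$. This gives
$$
\lim_{E\to\infty}E^{2-\ell}\big(A_E(\alpha)-A_E(\beta)\big)=\begin{pmatrix}*&-d_1\\ d_\ell&0\end{pmatrix},
$$
where $*$ is finite. Hence $\det(gh-hg)$ is a polynomial of degree $2\ell-4$ with leading coefficient $d_1d_\ell\ne0$.

Every point of $M$ is a zero either of this polynomial or of $\operatorname{tr}g\cdot\operatorname{tr}h$. The latter is monic of degree $|w_0|+|w_1|$. ∎

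**Lemma 2.** *If $E\notin M$, no probability measure on the projective line $\mathbb{RP}^1$ is invariant under both $g$ and $h$.*

*Proof.* Suppose $\sigma$ is such a measure. Its stabilizer $\Gamma$ is a closed subgroup of $SL_2(\mathbb R)$ containing $g$ and $h$. If $\Gamma$ is compact, it preserves an inner product, obtained by averaging. It then consists of rotations for that inner product, so $gh=hg$ and $E\in M$.

Otherwise choose $g_n\in\Gamma$ with $\|g_n\|\to\infty$ and $g_n/\|g_n\|\to R$. The matrix $R$ has rank one, and $g_nz\to\operatorname{im}R$ for every line $z\ne\ker R$. Along a subsequence, $g_n\ker R$ also converges. Thus $\sigma=\lim g_n\sigma$ is supported on one or two lines, and $g,h$ permute these lines.

If $g$ and $h$ fix a common line, then $gh-hg$ vanishes on it. If not, there are two lines, and two of $g,h,gh$ interchange them and so have trace zero. In either case $E\in M$. ∎

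## 4. Transfer matrices grow

**Lemma 3.** *There are $C,\gamma>0$ such that, for all $E\in I$ and $a\le b$,*
$$\mathbb E_0\|T_{a,b}(E)\|^{-1}\le Ce^{-\gamma(b-a)}.$$

*Proof.* On $L^2(\mathbb R^2)$ define
$$(\Pi_Ef)(\xi)=\int f(A_E(w)\xi)\,d\nu(w).$$
This operator preserves positivity. It is a contraction because the matrices preserve area. We first show that
$$
\rho:=\sup\{\langle f,\Pi_Ef\rangle:\ E\in I,\ f\ge0,\ \|f\|=1\}<1 .
$$

If not, there are $E_n\in I$ and unit vectors $f_n\ge0$ with
$$
\int\|f_n\circ A_{E_n}(w)-f_n\|^2\,d\nu(w)=2-2\langle f_n,\Pi_{E_n}f_n\rangle\to0 .
$$
Let $\sigma_n$ be the image of the probability measure $f_n^2\,d\xi$ on $\mathbb{RP}^1$. Passing to a subsequence, assume that $E_n\to E\in I$ and $\sigma_n\to\sigma$ weakly.

Regard $\varphi\in C(\mathbb{RP}^1)$ as a function on $\mathbb R^2\setminus\{0\}$. For $A\in SL_2(\mathbb R)$, a change of variables and Cauchy–Schwarz give
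$$
\Big|\int(\varphi\circ A-\varphi)\,d\sigma_n\Big|
=\Big|\int\varphi(A\xi)\big(f_n(\xi)^2-f_n(A\xi)^2\big)\,d\xi\Big|
\le2\|\varphi\|_\infty\|f_n\circ A-f_n\|.
$$
Take $A=A_{E_n}(w)$ and integrate over $w$. For each $w$ we have $\varphi\circ A_{E_n}(w)\to\varphi\circ A_E(w)$ uniformly, so bounded convergence gives
$$\int\Big|\int\big(\varphi\circ A_E(w)-\varphi\big)\,d\sigma\Big|\,d\nu(w)=0.$$
The inner integral is continuous in $w$, so it vanishes on $\operatorname{supp}\nu$. Thus $\sigma$ is invariant under $g$ and $h$, contradicting Lemma 2.

Now choose $\gamma>0$ with $e^\gamma\rho<1$. Let $f$ be the indicator of the unit disc, and put $F=\sum_{k=0}^ne^{\gamma k}\Pi_E^kf$. Then $0\le F\le f+e^\gamma\Pi_EF$. Pairing with $F$ gives
$$\|F\|^2\le\|f\|\|F\|+e^\gamma\rho\|F\|^2,$$
so $\|F\|\le C$ uniformly in $n$ and $E$. Therefore
$$
\mathbb E_0\operatorname{area}\{\xi:\ |\xi|\le1,\ |T_{0,n}\xi|\le1\}
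=\langle f,\Pi_E^nf\rangle\le e^{-\gamma n}\langle f,F\rangle\le Ce^{-\gamma n}.
$$
By the singular value decomposition, the set on the left contains an ellipse with semi-axes $\|T_{0,n}\|^{-1}$ and $1$. Its area is therefore at least $\pi\|T_{0,n}\|^{-1}$. Finally, $T_{a,b}$ has the same law as $T_{0,b-a}$. ∎

## 5. At a fixed energy, orbits rarely concentrate

The next lemma is deterministic.

**Lemma 4.** *If an orbit at an energy $E\in I$ satisfies $|U_k|\ge\delta>0$ for $a\le k\le b$, then*
$$\|T_{a,b}\|\le\big(1+B(b-a)\big)\frac{|U_a|\,|U_b|}{\delta^2}.$$

*Proof.* Let $r_k=|U_k|$, and let $R_k$ be the rotation taking $e_1$ to $U_k/r_k$. The matrix $R_{k+1}^{-1}A_E(\omega_k)R_k$ maps $e_1$ to $(r_{k+1}/r_k)e_1$. It has determinant one and norm at most $B$. So for $a\le k<b$ it equals
$$
\begin{pmatrix}r_{k+1}/r_k&r_kr_{k+1}s_k\\0&r_k/r_{k+1}\end{pmatrix}
=\begin{pmatrix}r_{k+1}&0\\0&r_{k+1}^{-1}\end{pmatrix}
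\begin{pmatrix}1&s_k\\0&1\end{pmatrix}
\begin{pmatrix}r_k^{-1}&0\\0&r_k\end{pmatrix}
$$
with $|s_k|\le B/\delta^2$. The product telescopes:
$$
R_b^{-1}T_{a,b}R_a=\begin{pmatrix}r_b/r_a&r_ar_b\sum_{k=a}^{b-1}s_k\\0&r_a/r_b\end{pmatrix}.
$$
The diagonal part has norm at most $r_ar_b/\delta^2$. The remaining entry has modulus at most $B(b-a)r_ar_b/\delta^2$. ∎

For a window radius $n\ge1$ and $j\in\mathbb Z$, define
$$
G_j(E)=\sum_{|k-j|\le n}T_{j,k}^{\top}T_{j,k},\qquad
\lambda_j(E)=\tfrac12\operatorname{tr}\big(G_j^{-1}\big)=\frac{\operatorname{tr}G_j}{2\det G_j}.
$$
The term $k=j$ is the identity, so $0<\lambda_j\le1$. Every orbit satisfies $\langle U_j,G_jU_j\rangle=\sum_{|k-j|\le n}|U_k|^2$. Taking the maximum over nonzero orbits at energy $E$, we get
$$
\lambda_j\ \le\ \|G_j^{-1}\|=\max_U\frac{|U_j|^2}{\sum_{|k-j|\le n}|U_k|^2}\ \le\ 2\lambda_j. \tag{2}
$$
So $\lambda_j$ measures how much of its mass in the window an orbit can place at the centre.

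**Lemma 5.** *For all $E\in I$, $j\in\mathbb Z$ and $n\ge1$, we have $\mathbb E_0\lambda_j(E)\le Ce^{-cn}$.*

*Proof.* We may take $j=0$. Fix $\varepsilon>0$ with $B^{4\varepsilon}<e^\gamma$, and put $\delta=B^{-2\varepsilon n}$.

Suppose $\lambda_0(E)>\delta$. By (2), some orbit satisfies
$$\sum_{|k|\le n}|U_k|^2=1,\qquad|U_0|>\sqrt\delta>\delta.$$
Let $[a,b]$ be the largest integer interval in $[-n,n]$ that contains $0$ and on which $|U_k|\ge\delta$.

If $a=-n$ or $b=n$, then Lemma 4 and $|U_a|,|U_b|\le1$ give
$$
b-a\ge n\quad\text{and}\quad\|T_{a,b}\|\le3Bn\,\delta^{-2}. \tag{3}
$$

Otherwise $|U_{a-1}|,|U_{b+1}|<\delta$, and hence $|U_a|,|U_b|<B\delta$. Also $\sqrt\delta<|U_0|\le B^{b+1}\delta$, which forces $b+1>\varepsilon n$. In this case Lemma 4 gives
$$
b-a\ge\varepsilon n-1\quad\text{and}\quad\|T_{a,b}\|\le3B^3n. \tag{4}
$$

Thus $\lambda_0(E)>\delta$ implies (3) or (4) for one of the $(n+1)^2$ pairs with $-n\le a\le0\le b\le n$. For each fixed pair, Lemma 3 and Markov's inequality bound the probability of $\|T_{a,b}\|\le r$ by $Cre^{-\gamma(b-a)}$. Since $\lambda_0\le1$, a union bound gives
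$$
\mathbb E_0\lambda_0(E)\le\delta+Cn^3\big(B^{4\varepsilon n}e^{-\gamma n}+e^{-\gamma\varepsilon n}\big)\le Ce^{-cn}.\qquad∎
$$

## 6. All energies at once

**Lemma 6.** *If $|j|\ge2n$, then $\displaystyle\mathbb E_0\max_{E\in I}\lambda_0(E)\lambda_j(E)\le Ce^{-cn}$.*

*Proof.* For $|k-i|\le n$, the entries of $T_{i,k}$ are polynomials in $E$ of degree at most $mn$. This includes $k<i$, because the determinants are one. So each $\lambda_i$ is a ratio of polynomials of degree at most $4mn$, with no real poles. Its derivative either vanishes identically or has fewer than $8mn$ zeros. Since $0<\lambda_i\le1$, it follows that
$$
\int_I|\lambda_i'(E)|\,dE\le8mn\qquad\text{for every }\omega. \tag{5}
$$

Fix $E_0\in I$. By the product rule,
$$
\max_I\lambda_0\lambda_j\le\lambda_0(E_0)+\int_I\big(|\lambda_0'|\,\lambda_j+\lambda_0\,|\lambda_j'|\big)\,dE .
$$
The function $\lambda_i$ depends only on $\omega_{i-n},\dots,\omega_{i+n-1}$. Hence the functions $\lambda_0$ and $\lambda_j$ are independent, and at each $E$ the expectation of each product in the integrand factors. By (5) and Lemma 5,
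$$
\mathbb E_0\max_I\lambda_0\lambda_j\le(1+16mn)\sup_{E\in I}\mathbb E_0\lambda_0(E)\le Ce^{-cn}.\qquad∎
$$

## 7. Proof of the theorem

The bound on $\#M$ is Lemma 1.

We will use that the law of $V$ is translation invariant. To check this, let $\tau$ denote the left shift on sequences, and let $F$ be bounded and measurable. The following sum telescopes:
$$
\sum_{\kappa=1}^{|\omega_0|}\big(F(\tau V_{\omega,\kappa})-F(V_{\omega,\kappa})\big)=F(V_{\tau\omega,1})-F(V_{\omega,1}).
$$
The right side has $\mathbb E_0$-mean zero. So (1) gives $\mathbb EF(\tau V)=\mathbb EF(V)$.

### Proof of (a)

By translation invariance we may take $y=0$. Every compact interval in $\mathbb R\setminus M$ lies in the interior of another. It therefore suffices to bound $Q_J(x,0)$, where $J$ is the interior of $I$.

Fix $(\omega,\kappa)$. Let $t_k$ be the first site occupied by the word $\omega_k$, and let $\omega_j$ be the word covering $x$. Suppose $|j|\ge2$, and take $n=\lfloor|j|/2\rfloor$.

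Let $H_L$ be the restriction of $H$ to $[-L,L]$, with $L$ so large that this interval contains all words $\omega_k$ with $|k|\le|j|+n+1$. Let $\psi$ run through a real orthonormal eigenbasis of $H_L$, with eigenvalues $E_\psi$. The vectors
$$U^\psi_k=\big(\psi(t_k),\psi(t_k-1)\big)^{\top},\qquad|k|\le|j|+n,$$
form part of an orbit at energy $E_\psi$. By Parseval's identity, $\sum_\psi|U_k^\psi|^2=2$ for each $k$.

Suppose $E_\psi\in I$. A nonempty prefix of a word belongs to $\mathcal W$, so $|\psi(x)|\le B|U^\psi_j|$ and $|\psi(0)|\le B|U_0^\psi|$. By (2),
$$
|\psi(x)\psi(0)|\le2B^2\max_I\sqrt{\lambda_0\lambda_j}\;
\Big(\sum_{|k-j|\le n}|U_k^\psi|^2\Big)^{1/2}\Big(\sum_{|k|\le n}|U_k^\psi|^2\Big)^{1/2}.
$$
Summing over $\psi$ and applying Cauchy–Schwarz gives
$$
\sum_{\psi:\,E_\psi\in I}|\psi(x)\psi(0)|\le Z_j:=4B^2(2n+1)\max_I\sqrt{\lambda_0\lambda_j}. \tag{6}
$$

Let $f\in C_c(J)$ with $|f|\le1$. By (6), $|\langle\delta_x,f(H_L)\delta_0\rangle|\le Z_j$. As $L\to\infty$, this matrix element tends to $\langle\delta_x,f(H)\delta_0\rangle$. Indeed, for polynomials the two agree once $L$ is large, and all the operators have norm at most $K+2$.

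Since $J$ is open, the supremum of $|\langle\delta_x,f(H)\delta_0\rangle|$ over these $f$ is $|\mu_{x0}|(J)$. Thus
$$Q_J(x,0)\le Z_j.$$
For $|j|\le1$ this holds with $Z_j:=1$.

For each fixed $j$, the variable $Z_j$ depends only on $\omega$. By (1), Jensen's inequality and Lemma 6,
$$\mathbb EZ_j\le m\,\mathbb E_0Z_j\le Ce^{-c|j|}.$$
The index $j$ of the word covering $x$ is random, but it always satisfies $|x|\le m(|j|+1)$. Hence
$$
\mathbb E\,Q_J(x,0)\le\sum_{|j|\ge|x|/m-1}\mathbb EZ_j\le Ce^{-c|x|}.\qquad∎
$$

### Proof of (b)

The $\ell^2$ norm is at most the $\ell^1$ norm, so
$$
\sup_t\big\||X|^pe^{-itH}\mathbf 1_I(H)\phi\big\|\le\sum_{x,y}|x|^p\,Q_I(x,y)\,|\phi(y)|.
$$
The right side has finite expectation by (a). ∎

### Proof of (c)

Write $\mathbb R\setminus M$ as a countable union of compact intervals $I$. By (a), there are constants $c_I>0$ such that, almost surely,
$$
\sum_xe^{c_I|x|}Q_I(x,y)<\infty\qquad\text{for all these }I\text{ and all }y. \tag{7}
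$$

*The spectrum is pure point.* Fix $y$. By Cauchy–Schwarz, $\mu_{xy}\ll\mu_{yy}$. Let $u_E(x)=\frac{d\mu_{xy}}{d\mu_{yy}}(E)$. We have the identity
$$d\mu_{x+1,y}+d\mu_{x-1,y}+V(x)\,d\mu_{xy}=E\,d\mu_{xy}.$$
So for $\mu_{yy}$-almost every $E$, the sequence $u_E$ solves $Hu_E=Eu_E$ with $u_E(y)=1$. Moreover,
$$\int_I\sum_x|u_E(x)|\,d\mu_{yy}(E)=\sum_xQ_I(x,y)<\infty.$$
Hence for $\mu_{yy}$-almost every $E\notin M$ we have $u_E\in\ell^1\subset\ell^2$, so that $E$ is an eigenvalue. There are only countably many eigenvalues, and $M$ is finite. Thus every $\mu_{yy}$ is carried by a countable set.

*Eigenfunctions with eigenvalue outside $M$ decay exponentially.* Every eigenvalue is simple, because the Wronskian of two $\ell^2$ solutions is constant and tends to zero. So a normalized eigenfunction $\psi$ with eigenvalue $E\in I$ satisfies
$$|\psi(x)\psi(y)|=|\mu_{xy}(\{E\})|\le Q_I(x,y).$$
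Choose $y$ with $\psi(y)\ne0$ and apply (7).

*Almost surely, no point of $M$ is an eigenvalue.* For a fixed $E$,
$$\sum_{x\in\mathbb Z}\mu_{xx}(\{E\})=\dim\ker(H-E)\le1.$$
By translation invariance all terms have the same expectation, which must therefore be zero. So $E$ is almost surely not an eigenvalue. Applying this to the finitely many points of $M$ completes the proof. ∎
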